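\documentclass[1p]{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cI}{\mathcal I}
\newcommand{\cD}{\mathcal D}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{example}[thm]{Example}
\newproof{proof}{Proof}

\begin{document}
\begin{frontmatter}
\title{Invasion dynamics of a nonlocal food-limited model: conjugacy with the KPP-Fisher equation for all delays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the food-limited (FL) model with Britton's spatio-temporal kernels, in any dimension and for any delay distribution with finite mean. The model has no comparison principle and its positive equilibrium can be unstable. Firstly, we prove that its bounded positive entire solutions with zero infimum are in a canonical one-to-one correspondence with those of the classical KPP-Fisher equation. The correspondence is a homeomorphism commuting with translations. In particular, each speed $c\geq2$ carries exactly one semi-wavefront, monotone or not. Secondly, we show that every solution of the initial value problem is shadowed by solutions of the KPP-Fisher equation. This gives the global stability of all waves and the convergence of localized populations to the minimal wave, with Bramson's shift. Finally, for the weak generic kernel and all values of the parameters, we prove that the equilibrium is the only entire solution separated from zero. This confirms a conjecture of Has\'ik et al.\ and extends the conjugacy to all bounded non-negative entire solutions.
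\end{abstract}
\end{frontmatter}

\section{Introduction}

This paper is concerned with the large time dynamics of the food-limited (FL) model \cite{GC,OW,TPT,WL}
\begin{equation}\label{FL}
\partial_tu=\Delta u+u\,G(Ku),\quad x\in\R^N,\qquad G(v)=\frac{1-v}{1+\gamma v},\quad \gamma\geq0,
\end{equation}
whose spatio-temporal interaction has the form proposed by Britton \cite{Bri}:
$$
(Ku)(t,\cdot)=\int_{[0,+\infty)}P_su(t-s,\cdot)\,\mu(ds),\qquad P_s=e^{s\Delta}.
$$
Here $\mu$ is an arbitrary probability measure with mean $\tau\in(0,+\infty)$, and the heat semigroup $P_s$ accounts for the motion of individuals during the delay $s$. The usual choices are the discrete delay, the weak generic kernel and the strong generic kernel:
\begin{equation}\label{ker}
\mu=\delta_\tau,\qquad \mu(ds)=\tau^{-1}e^{-s/\tau}ds,\qquad \mu(ds)=4s\tau^{-2}e^{-2s/\tau}ds.
\end{equation}
For $\gamma=0$, (\ref{FL}) is a nonlocal version of the KPP-Fisher equation
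\begin{equation}\label{KPP}
\partial_tU=\Delta U+U(1-U).
\end{equation}
A positive bounded solution $u=\phi(x\cdot\nu+ct)$, $|\nu|=1$, with $\phi(-\infty)=0$ is called a semi-wavefront. It is a wavefront if also $\phi(+\infty)=1$. Equation (\ref{KPP}) has such solutions exactly for $c\geq2$. Their profiles $\theta_c$ are unique up to translation, and they increase from $0$ to $1$. For the FL model, the works of Trofimchuk, Pinto and Trofimchuk \cite{TPT} and of Has\'ik, Kopfov\'a, N\'ab\v{e}lkov\'a and Trofimchuk \cite{HK20} give the following picture.

\begin{proposition}\label{known}
Let $N=1$, $\gamma>0$, and let $\mu$ be one of the measures (\ref{ker}). Then (\ref{FL}) has a semi-wavefront with speed $c$ if and only if $c\geq2$ \cite{HK20}. For $(\gamma,\tau)$ in an explicit region, it has a monotone wavefront for each $c\geq2$. Two monotone wavefronts with the same speed are translates of each other \cite{TPT}.
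\end{proposition}

Three questions remain open here. The first is uniqueness without monotonicity. Monotone fronts exist only for moderate delays; for the weak kernel, $\tau\leq(1+\gamma)/4$ is necessary \cite{TPT}. Uniqueness among all semi-wavefronts is known for delays which are local in space \cite{HK20,ST}, and it is false for certain purely spatial kernels \cite{HK16}. The second question is whether semi-wavefronts converge to $1$. Non-monotone wavefronts are accessible by perturbation methods when the speed is large \cite{HK20,OW}, and it was conjectured in \cite{HK20} that for the weak kernel every semi-wavefront is a wavefront. The third question is the reason for studying the waves at all: do they describe the other solutions? Simulations \cite{GC,TPT} suggest that they do, but we know of no proof for (\ref{FL}). For purely spatial kernels and $\gamma=0$, the position of the invasion front was found in \cite{BHR,HR,Pen}, without convergence of its profile. For a local delay and $\gamma=0$, the waves with $c\geq2\sqrt2$ are stable on half-lines \cite{BS}. The stability theory of oscillating waves in Nicholson type equations (e.g.\ \cite{MZZ}) relies on the condition $|g'|\leq g'(0)$ for the birth function $g$, which has no counterpart in (\ref{FL}).

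We answer the first and the third question for all $\gamma$, $\mu$ and $N$, and we prove the conjecture. The answers come from a structural fact: as far as invasion is concerned, (\ref{FL}) and (\ref{KPP}) are the same dynamical system.

By an \emph{entire solution} we mean a bounded non-negative classical solution on $\R\times\R^N$. A non-zero entire solution is positive. We call it \emph{persistent} if its infimum is positive, and an \emph{invasion solution} otherwise. Let $\cI$ and $\cU$ be the sets of invasion solutions of (\ref{FL}) and (\ref{KPP}), respectively, with the topology of locally uniform convergence. The entire solutions of (\ref{KPP}) are $0$, $1$ and the elements of $\cU$, which satisfy $0<U<1$. For positive functions, we write $f\asymp g$ if $f/g$ lies between two positive constants. We write $f\approx g$ if, in addition, $f/g\to1$ uniformly as $g\to0$. Both are equivalence relations, and the second one says that $f$ and $g$ have the same leading edge. Our first main result is the following.

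\begin{thm}\label{T1}
For each $U\in\cU$ there is exactly one $u\in\cI$ such that $u\approx U$. The map $\Phi:U\mapsto u$ is a homeomorphism of $\cU$ onto $\cI$ which commutes with time shifts and with isometries of $\R^N$. Moreover, for some $C=C(\gamma,\mu)$,
\begin{equation}\label{est}
C^{-1}U\leq\Phi(U)\leq CU,\qquad |\Phi(U)-U|\leq C(6-\ln U)^{-1/4}\,U.
\end{equation}
\end{thm}

\begin{corollary}\label{C1}
For each direction and each $c\geq2$, equation (\ref{FL}) has exactly one semi-wavefront up to translation, and there are none for $c<2$. Its profile $\phi_c$ can be normalized by $\phi_c\approx\theta_c$.
\end{corollary}

Nothing is assumed about the stability of the equilibrium $1$, or about the behaviour of $\phi_c$ at $+\infty$. Theorem \ref{T1} also transfers to (\ref{FL}) the curved fronts and the interacting fronts of Hamel and Nadirashvili \cite{HN}. Guo, Wang and Zhou \cite[Theorem 1.1]{GWZ} recently proved that each $U\in\cU$ is a locally uniform limit of the solutions from \cite{HN} generated by finitely many planar fronts and, possibly, a spatially homogeneous solution. Hence the $\Phi$-images of these solutions are dense in $\cI$.

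Next, consider the initial value problem. We prescribe $u(0)=u_0$ and the contribution $h$ of the past, so that
\begin{equation}\label{IVP}
(Ku)(t)=\int_{[0,t]}P_su(t-s)\,\mu(ds)+h(t),\quad 0\leq u_0\leq B,\quad 0\leq h(t,x)\leq B\mu((t,\infty)).
\end{equation}
Here $B\geq1$, the data are measurable, and $u_0$ is positive on a set of positive measure. Every bounded non-negative history is admissible. For $T\geq0$, let $U^T$ be the solution of (\ref{KPP}) for $t>T$ with $U^T(T)=\min\{u(T),1\}$.

\begin{thm}\label{T2}
Set $U=U^0$. There is $C=C(\gamma,\mu,B)$ such that
\begin{equation}\label{cmp}
C^{-1}U\leq u\leq CU\qquad\mbox{for all } t\geq0,\ x\in\R^N,
\end{equation}
and, for all $t\geq T\geq1$ and $x\in\R^N$,
\begin{equation}\label{shad}
|u-U^T|\leq C\left[(6-\ln U)^{-1/4}+\omega(T)\right]U,
\end{equation}
where $\omega(T)=T^{-1/8}+\int_T^\infty\mu((s,\infty))\,ds\to0$ as $T\to+\infty$.
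\end{thm}

Together, the two theorems determine which wave is selected, and where.

\begin{corollary}\label{C2}
(a) Let $t_n\to+\infty$, and suppose that the translates of $u$ and $U$ by $(t_n,x_n)$ converge locally uniformly to $v$ and $V$. Then $v$ is a semi-wavefront of (\ref{FL}) if and only if $V$ is a wavefront of (\ref{KPP}), and their speeds and directions coincide.

(b) Let $N=1$, $\liminf_{x\to+\infty}u_0(x)>0$, and $u_0(x)=O(e^{\lambda_0x})$ at $-\infty$ for some $\lambda_0>1$. Then, for some $b\in\R$,
$$
u\big(t,x-2t+\tfrac32\ln t\big)\to\phi_2(x+b),\qquad t\to+\infty,
$$
uniformly on each half-line $x\leq X$.

(c) Let $N=1$, $c\geq2$ and $\liminf_{x\to+\infty}u_0(x)>0$. Suppose that $u_0(x)/\phi_c(x)\to1$ and, for each $t$, $h(t,x)\to0$ as $x\to-\infty$. Then $u(t,x-ct)\to\phi_c(x)$ uniformly on each half-line $x\leq X$.

(d) Let $N\geq2$, let $u_0$ have compact support, and set $r(t)=2t-\frac{N+2}2\ln t$. There is a continuous function $b$ on the unit sphere such that
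$$
u(t,x)-\phi_2\big(r(t)-|x|+b(x/|x|)\big)\to0,\qquad t\to+\infty,
$$
uniformly on each set $|x|\geq r(t)-X$.
\end{corollary}

The half-lines appear because the solution need not settle down behind the front. What happens there is governed by the persistent solutions, which are the subject of the last theorem.

\begin{thm}\label{T3}
Suppose that $\mu$ is the weak generic kernel with any $\tau>0$, or one of the other two measures (\ref{ker}) with $\tau\leq1+\gamma$. Then $u\equiv1$ is the only persistent solution of (\ref{FL}). Consequently, every semi-wavefront is a wavefront, and the convergence in Corollary \ref{C2} (b)--(d) is uniform in the whole space. Moreover, setting $\Phi(0)=0$, $\Phi(1)=1$ extends $\Phi$ to a homeomorphism between the sets of all entire solutions of (\ref{KPP}) and (\ref{FL}).
\end{thm}

\begin{example}
For the weak generic kernel, (\ref{FL}) is the system of Gourley and Chaplain \cite{GC},
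\begin{equation}\label{sys}
\partial_tu=\Delta u+uG(v),\qquad \partial_tv=\Delta v+(u-v)/\tau.
\end{equation}
Any bounded $v(0)\geq0$ is covered by (\ref{IVP}), with $h(t)=e^{-t/\tau}P_tv(0)$. For all $\gamma$ and $\tau$, this system has exactly one wavefront for each $c\geq2$, and step-like data converge to the minimal one uniformly on $\R$. This proves, on the whole line, the convergence observed numerically in \cite[Figure 1]{TPT} for $\gamma=40$, $\tau=10$.
\end{example}

\begin{example}
For the discrete delay and the strong generic kernel, the necessary condition of \cite{TPT} for monotone fronts reads $\tau\leq(1+\gamma)/e$ and $\tau\leq8(1+\gamma)/27$, respectively. Theorem \ref{T3} gives wavefronts of all speeds $c\geq2$ up to $\tau=1+\gamma$. Some bound is needed in that theorem, since the equilibrium $1$ is linearly unstable for $\tau>\pi(1+\gamma)/2$ and $\tau>4(1+\gamma)$, respectively. We do not determine the optimal one. Theorems \ref{T1} and \ref{T2} and their corollaries hold in the unstable range as well.
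\end{example}

The proofs use in an essential way that the same semigroup $P_s$ appears in the diffusion and in the kernel. They do not cover delays local in space, or purely spatial kernels. Put
$$
L=\partial_t-\Delta-1,\qquad \kappa=\int e^{-s}\mu(ds)\in(0,1).
$$
Entire solutions satisfy $Lu\leq0$, which forces $Ku\geq\kappa u$, whereas positive solutions of $Lf=0$ satisfy $Kf=\kappa f$. So, if the difference of two solutions is measured against such an $f$, the local damping in its equation dominates the nonlocal term. The main difficulty is that the leading edge of a critical wave is not comparable to any such $f$. We therefore build a weight from an infinite sequence of solutions of (\ref{KPP}), with the help of a gradient estimate of Hamilton's type \cite{Ham}. The bound $|\nabla\ln U|\leq1$ on $\cU$ and the nonlinear dilation used in Lemma \ref{half} appear in \cite{GWZ}; we need a refinement of the former, and we prove everything that we use of both. The idea of comparing a nonlocal equation with local ones through a Harnack type inequality was used in \cite{BHR}.

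The paper is organized as follows. Section 2 matches the solutions of the two equations. Section 3 shows that the matching is unique and proves Theorem \ref{T1}. Theorem \ref{T2} and Corollary \ref{C2} are proved in Section 4, and Theorem \ref{T3} in Section 5.

\section{Invasion solutions: the existence}

Set $a=1-G$, so that (\ref{FL}) and (\ref{KPP}) become
$$
Lu=-u\,a(Ku),\qquad LU=-U^2.
$$
Until Section 5 we use only that $a$ is smooth and concave, with $a'>0$, $a(0)=0$, $a(1)=1$.

Problem (\ref{FL}), (\ref{IVP}) has a unique mild solution, which is global because $0\leq u\leq Be^t$. It is locally of class $W^{1,2}_p$ for $t>0$ and all $p<\infty$, and differential inequalities are understood almost everywhere. By parabolic estimates, uniformly bounded solutions whose initial times tend to $-\infty$ have a locally uniformly convergent subsequence. By dominated convergence in $Ku$, the limit is an entire solution. The letter $C$ denotes constants which may change from line to line.

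All solutions of (\ref{KPP}) below take values in $[0,1]$. For $A\geq1$, the function $AU$ is a supersolution of (\ref{KPP}). Hence any two solutions satisfy
\begin{equation}\label{hom}
V(T)\leq AU(T)\ \Longrightarrow\ V(t)\leq AU(t),\quad t\geq T.
\end{equation}
Also, $0\leq(\partial_t-\Delta)U\leq U$ gives
\begin{equation}\label{heat}
P_sU(t-s)\leq U(t)\leq e^sP_sU(t-s).
\end{equation}

\subsection{A priori bounds}

\begin{lemma}\label{apr}
There are constants $R,M,C$, depending only on $\gamma,\mu,B$, such that the solution of (\ref{FL}), (\ref{IVP}) satisfies (\ref{cmp}) and
$$
u\leq M,\qquad a(Ku)\geq u/M\ \ (t\geq R),\qquad a(Ku)\leq C(u+h)\ \ (t>0).
$$
Every entire solution satisfies $u\leq1/\kappa$ and $C^{-1}u\leq a(Ku)\leq Cu$, with $C=C(\gamma,\mu)$.
\end{lemma}
\begin{proof}
Choose $R$ with $\mu([0,R])\geq1/2$, and put $M=2Be^R$. Since $Lu\leq0$, we have $u(t)\leq e^sP_su(t-s)$ for $0\leq s\leq t$. Thus $u\leq Be^R$ for $t\leq R$, and $Ku\geq Bu/M$ for $t\geq R$. Since $G(B)\leq0$, comparison with the constant $M$ gives $u\leq M$. By concavity, $a(Ku)\geq a(u/M)\geq u/M$ for $t\geq R$.

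Next, with $\vartheta=a(M)$, we have $(\partial_t-\Delta)u\geq-\vartheta u$, so that
\begin{equation}\label{crude}
P_su(t-s)\leq e^{\vartheta s}u(t),\qquad 0\leq s\leq t.
\end{equation}
Choose $R'$ with $M\mu((R',\infty))\leq1/2$, and put $\delta=e^{-\vartheta R'}/2$. If $t\geq R'$ and $u(t,x)\leq\delta$, then $Ku\leq e^{\vartheta R'}u+1/2\leq1$ at this point. Therefore $\min\{u,\delta\}$ is a supersolution of the heat equation for $t\geq R'$, and
$$
u(t)\geq P_s\min\{u(t-s),\delta\}\geq(\delta/M)P_su(t-s),\qquad t-s\geq R'.
$$
Using (\ref{crude}) on the time interval $[0,R']$, we get $P_su(t-s)\leq Cu(t)$ for all $0\leq s\leq t$. Hence $a(Ku)\leq C_1(u+h)$ for some $C_1\geq1$.

Put $\varepsilon(t)=B\mu((t,\infty))$, so that $\int_0^\infty\varepsilon=B\tau$. The function $\bar u=C_1u\exp(C_1\int_0^t\varepsilon)$ satisfies $L\bar u\geq-C_1u\bar u\geq-\bar u^2$. Thus $U\leq\bar u\leq Cu$. Conversely, by (\ref{heat}), $u\leq Be^tP_tU(0)\leq MU$ for $t\leq R$. For $t\geq R$ we have $L(u/M)\leq-(u/M)^2$, so the inequality $u\leq MU$ persists. This proves (\ref{cmp}).

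An entire solution satisfies $Ku\geq\kappa u$. Comparison with the equation $z'=zG(\kappa z)$, started at time $-n\to-\infty$, gives $u\leq1/\kappa$. Now apply the first part with $B=1/\kappa$ and initial time $-n$, and let $n\to\infty$. \qed
\end{proof}

\subsection{The leading edge of solutions of the KPP-Fisher equation}

To a positive solution $U$ of (\ref{KPP}) we associate
$$
y=6-\ln U\geq6,\qquad p=|\nabla y|^2,\qquad \cD=\partial_t-\Delta+2\nabla y\cdot\nabla.
$$
Direct computation gives, for any function $q$,
\begin{equation}\label{ids}
L(qU)=U\cD q-qU^2,\qquad \cD y=p-1+U,\qquad \cD p=-2|\nabla^2y|^2-2Up.
\end{equation}
Note that $yU\leq1/8$ when $y\geq11$.

\begin{lemma}\label{grad}
If $U$ is a positive solution of (\ref{KPP}) for $t>0$, then
\begin{equation}\label{gr}
p\leq1-\frac3{2y}+\frac yt,\qquad\mbox{and}\qquad \cD y^{-1/4}\geq\frac{y^{-9/4}}{64}-t^{-9/8}\ \mbox{ where } y\geq11.
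\end{equation}
If $U\in\cU$, both inequalities hold without the terms containing $t$.
\end{lemma}
\begin{proof}
Let $J(t,y)=1-3/(2y)+y/t$. Then $J\geq3/4$, $J_y>0$, $J_{yy}=-3/y^3$, and $J_t+J_y(J-1)=-9/(4y^3)$. By (\ref{ids}),
\begin{align*}
\cD J&=J_t+J_y(p-1+U)-J_{yy}p\\
&\geq-\frac9{4y^3}+\frac{3J}{y^3}+(J_y-J_{yy})(p-J)\geq(J_y-J_{yy})(p-J).
\end{align*}
Since $\cD p\leq0$, we obtain $\cD(p-J)+(J_y-J_{yy})(p-J)\leq0$. Suppose first that $U(0)$ is smooth, has bounded derivatives and is separated from zero. Then $y$ and $p$ are bounded on bounded time intervals, and $p<J$ for small $t$. The maximum principle gives $p\leq J$. In general, approximate $U(0)$ by $(1-1/n)P_{1/n}U(0)+1/n$; the solutions and their gradients converge locally uniformly for $t>0$.

Next, for $y\geq11$,
\begin{align}\label{Dpsi}
\cD y^{-1/4}&=\tfrac14y^{-9/4}\left[y(1-U-p)-\tfrac54p\right]\\
&\geq\tfrac14y^{-9/4}\left[\tfrac14-yU-\frac{2y^2}t\right]\geq\frac{y^{-9/4}}{32}-\frac{y^{-1/4}}{2t}.\nonumber
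\end{align}
The term $y^{-1/4}/(2t)$ is at most $y^{-9/4}/64$ if $y^2\leq t/32$, and at most $t^{-9/8}$ otherwise. For $U\in\cU$, let the initial time tend to $-\infty$. \qed
\end{proof}

The next lemma shows that quadratic terms, whatever their sign, have little influence on the leading edge.

\begin{lemma}\label{edge}
Let $U$ be a positive solution of (\ref{KPP}) for $t>0$. Let $T\geq1$, $\eta\geq0$, and let $\varepsilon(t)\geq0$ be bounded and integrable. Suppose that $w$ is continuous for $t\geq T$, locally of class $W^{1,2}_p$ for all $p<\infty$, and
$$
|w|\leq AU,\qquad |Lw|\leq A(U+\varepsilon)U,\qquad |w|\leq(\eta+Ay^{-1/4})U\ \mbox{ at } t=T.
$$
Then, with an absolute constant $C_0$,
$$
|w|\leq\Big[\eta+C_0A\Big(y^{-1/4}+T^{-1/8}+\int_T^\infty\varepsilon\Big)\Big]U,\qquad t\geq T.
$$
If $U\in\cU$, then $T$ can be any real number and the term $T^{-1/8}$ can be omitted.
\end{lemma}
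\begin{proof}
By (\ref{ids}), $q=w/U$ satisfies $|\cD q|\leq A(2U+\varepsilon)$. Take $C_1\geq2$ such that $2e^{6-y}\leq C_1y^{-9/4}/64$ for all $y\geq6$, and set
$$
\bar q=\eta+C_1A\Big(y^{-1/4}+\int_T^ts^{-9/8}ds\Big)+A\int_T^t\varepsilon.
$$
Then $\bar q\geq|q|$ at $t=T$ and on the set $\{y\leq11\}$. On $\{y>11\}$, (\ref{gr}) gives $\cD\bar q\geq|\cD q|$. By (\ref{gr}) again, $\sqrt{1+y}$ is Lipschitz in $x$ for $t\geq1$. So the drift in $\cD$ grows at most linearly in $x$ on bounded time intervals. Since $q$ is bounded, the maximum principle applies and yields $|q|\leq\bar q$. If $U\in\cU$, the integral of $s^{-9/8}$ is not needed. \qed
\end{proof}

\subsection{Matching the solutions of the two equations}

\begin{lemma}\label{match}
For each $U\in\cU$ there is $u\in\cI$ such that (\ref{est}) holds with $u$ in place of $\Phi(U)$. For each $u\in\cI$ there is $U\in\cU$ with the same property. In both cases $u\approx U$.
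\end{lemma}
\begin{proof}
Given $U\in\cU$, let $u_n$ solve (\ref{FL}) for $t>-n$, with $u_n(-n)=U(-n)$ and $h=0$. By Lemma \ref{apr}, $C^{-1}U\leq u_n\leq CU$ and $a(Ku_n)\leq CU$, uniformly in $n$. Hence Lemma \ref{edge} applies to $w=u_n-U$ and gives $|u_n-U|\leq Cy^{-1/4}U$. Any limit point $u$ of $\{u_n\}$ is as required.

Given $u\in\cI$, let $U_n$ solve (\ref{KPP}) for $t>-n$, with $U_n(-n)=\min\{u(-n),1\}$. By Lemma \ref{apr}, $C^{-1}U_n\leq u\leq CU_n$. So a subsequence of $\{U_n\}$ converges to an entire solution $U$ with $C^{-1}U\leq u\leq CU$, and $U\in\cU$. The function $w=u-U_n$ satisfies $|w|\leq CU$ and $|Lw|\leq CU^2$. At $t=-n$ it vanishes unless $U\geq1/C$, so that $|w|\leq Cy^{-1/4}U$ there. Lemma \ref{edge} extends this estimate to $t\geq-n$, and we let $n\to\infty$. \qed
\end{proof}

\section{Invasion solutions: the uniqueness}

\subsection{Three auxiliary results}

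Let $\lambda=\lambda(c)$ be the smaller root of $\lambda^2-c\lambda+1=0$. We recall that $0<\theta_c'/\theta_c<\lambda$, and that $\theta_c'/\theta_c\to\lambda$ at $-\infty$. Part (b) of the first lemma is a variant of a Liouville theorem of Berestycki and Hamel \cite{BH}.

\begin{lemma}\label{rig}
(a) If $U,\tilde U\in\cU$ and $U\approx\tilde U$, then $U=\tilde U$.

(b) If $V\in\cU$ and $V\asymp\Theta:=\theta_c(x\cdot\nu+ct)$, then $V$ is a translate of $\Theta$.
\end{lemma}
\begin{proof}
(a) Suppose that $\sigma=\inf U/\tilde U<1$. Along a minimizing sequence, $\tilde U$ stays away from $0$. Translating by this sequence, we obtain entire solutions $V\geq\sigma\tilde V$ with $V=\sigma\tilde V>0$ at the origin. At this minimum point $L(V-\sigma\tilde V)\leq0$, while the equation gives $L(V-\sigma\tilde V)=\sigma(1-\sigma)\tilde V^2>0$. Hence $U\geq\tilde U$, and by symmetry $U=\tilde U$.

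(b) Put $\xi=x\cdot\nu+ct$. By (\ref{ids}), $q=V/\Theta\asymp1$ solves
$$
\partial_tq=\Delta q+2(\theta_c'/\theta_c)(\xi)\,\nu\cdot\nabla q+q(\Theta-V).
$$
Every limit of translates of $q$ along which $\xi\to-\infty$ is a bounded entire solution of $\partial_tq=\Delta q+2\lambda\nu\cdot\nabla q$, hence a constant. Let $z\in\R^{1+N}$ be a translation preserving $\xi$. Then $V(\cdot+z)/V=q(\cdot+z)/q\to1$ uniformly as $\xi\to-\infty$. Thus $V(\cdot+z)\approx V$, and $V(\cdot+z)=V$ by (a). So $V$ is a function of $\xi$. \qed
\end{proof}

\begin{lemma}\label{corr}
Let $V\in\cU$ and $g=V(1+y^{-1/4})$, where $y=6-\ln V$. Then $Lg$ is bounded and, with an absolute constant $C$,
$$
Lg\geq-CV^3,\qquad P_s\big(V^2(t-s)\big)\leq CV^2(t)\quad\mbox{for all } s\geq0.
$$
\end{lemma}
\begin{proof}
By (\ref{ids}), $Lg=V\cD y^{-1/4}-V^2(1+y^{-1/4})$. Since $p\leq1$, the identity in (\ref{Dpsi}) shows that $|Lg|$ is bounded by an absolute constant. For $y\geq11$ we have $Lg\geq V(y^{-9/4}/64-2V)$, which is non-negative when $V$ is below an absolute constant. This gives the first inequality. Next,
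$$
(\partial_t-\Delta)V^2=2V^2(1-V-p)\geq2V^2\Big(\frac3{2y}-V\Big)\geq0\qquad\mbox{for } y\geq11.
$$
So $\min\{V^2,e^{-10}\}$ is a supersolution of the heat equation, and the second inequality holds with $C=e^{10}$. \qed
\end{proof}

\begin{lemma}\label{half}
Let $U\in\cU$ and $\eta\in(0,1)$. There are $\zeta\in(1,2)$ and a non-increasing sequence $V_j\in\cU$, with $V_0=U$, such that at every point
$$
S:=\sum_{j\geq0}\zeta^jV_j<\infty,\qquad \sum_{j\geq0}\zeta^jV_j^2\leq\eta\,US.
$$
\end{lemma}
\begin{proof}
Given $V_j$, let $W_n$ solve (\ref{KPP}) with $W_n(-n)=V_j(-n)/2$. By (\ref{hom}), $V_j/2\leq W_n\leq V_j$. Let $V_{j+1}$ be a limit point of $\{W_n\}$. Applying Lemma \ref{edge} to $w=W_n-V_j/2$, with $A=1$, we find that
$$
V_j/2\leq V_{j+1}\leq V_j,\qquad V_{j+1}\leq\left[\tfrac12+C_0(6-\ln V_j)^{-1/4}\right]V_j.
$$
The sequence $V_j$ decreases to an entire solution. At a point where $U$ is small enough, $V_{j+1}\leq\frac34V_j$ for all $j$. So the limit vanishes at this point, and hence everywhere. Consequently $V_{j+1}/V_j\to1/2$ at every point, and $S$ is finite for each $\zeta<2$.

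Fix a point, and let $m\geq1$ be the first index such that $V_m\leq\eta U/2$. Then
$$
\sum_{j\geq m}\zeta^jV_j^2\leq\frac\eta2US,\qquad \sum_{j<m}\zeta^jV_j^2\leq\frac{\zeta^mU^2}{\zeta-1},
$$
while
$$
S\geq V_{m-1}\sum_{i\geq0}\zeta^{m-1+i}2^{-i}\geq\frac{\eta\,\zeta^{m-1}U}{2-\zeta}.
$$
It suffices to take $\zeta$ so close to $2$ that $\zeta(2-\zeta)/(\zeta-1)\leq\eta^2/2$. This choice does not depend on the point. \qed
\end{proof}

\subsection{Two invasion solutions with the same leading edge coincide}

\begin{proposition}\label{uniq}
If $u,\tilde u\in\cI$ and $u\approx\tilde u$, then $u=\tilde u$.
\end{proposition}
\begin{proof}
By Lemma \ref{match}, there is $U\in\cU$ with $u\approx\tilde u\approx U$.

\medskip\noindent\underline{The equation for the difference}.
Set $w=u-\tilde u$ and $u_\sigma=\sigma u+(1-\sigma)\tilde u$. Then
\begin{equation}\label{diff}
Lw+\alpha w=-\beta Kw,\qquad \alpha=\int_0^1a(Ku_\sigma)\,d\sigma,\quad \beta=\int_0^1u_\sigma a'(Ku_\sigma)\,d\sigma.
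\end{equation}
Here $\alpha\geq0$ is bounded and $\beta\asymp U$. If $f$ and $Lf$ are bounded on $\R^{1+N}$, then
$$
e^{-s}f(t)=P_sf(t-s)+\int_0^se^{r-s}P_r(Lf)(t-r)\,dr.
$$
Integration with respect to $\mu$ gives
\begin{equation}\label{key}
Kf=\kappa f-K_1Lf,\qquad (K_1f)(t):=\int_0^\infty k(r)P_rf(t-r)\,dr,
\end{equation}
where $k(r)=\int_{(r,\infty)}e^{r-s}\mu(ds)\geq0$ and $\int_0^\infty k=1-\kappa\in(0,1)$.

By Lemma \ref{apr}, $-Lu_\sigma\geq U^2/C$. By Jensen's inequality and (\ref{heat}),
\begin{equation}\label{jen}
P_r\big(U^m(t-r)\big)\geq e^{-mr}U^m(t),\qquad m\geq1.
\end{equation}
Therefore (\ref{key}) yields $Ku_\sigma\geq\kappa u_\sigma+U^2/C\geq(\kappa+U/C)u_\sigma$. Since $a(v)\geq va'(v)$ by concavity, we get $\alpha\geq(\kappa+U/C)\beta$. So, for some $\delta>0$,
\begin{equation}\label{gain}
\alpha-\kappa\beta\geq\delta U^2.
\end{equation}

\medskip\noindent\underline{Construction of a weight}.
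We reverse the sign of the nonlocal term in (\ref{diff}), and consider the operator
$$
\mathcal Mf=Lf+\alpha f-\beta Kf=Lf+(\alpha-\kappa\beta)f+\beta K_1Lf.
$$
Let $V\in\cU$, $V\leq U$, and let $g$ be as in Lemma \ref{corr}, so that $V\leq g\leq2V$. By that lemma, $Lg\geq-CUV^2$ and $K_1Lg\geq-CK_1(V^2)\geq-CV^2$. Together with (\ref{gain}), this gives
\begin{equation}\label{Mg}
\mathcal Mg\geq\delta U^2V-C_2UV^2,
\end{equation}
where $C_2>\delta$ does not depend on $V$. Take $\zeta$, $V_j$ and $S$ from Lemma \ref{half} with $\eta=\delta/(2C_2)$. Let $g_j$ correspond to $V_j$, and put
$$
H=\sum_{j\geq0}\zeta^jg_j,\qquad\mbox{so that}\quad U\leq S\leq H\leq2S.
$$

The function $H$ need not be bounded, so we use (\ref{Mg}) in integral form. Let $\Gamma(t,s)$ be the evolution operators of $L+\alpha$. On non-negative functions, they lie between $e^{-(t-s)\sup\alpha}P_{t-s}$ and $e^{t-s}P_{t-s}$. Define the positive operators
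$$
(\mathcal Gf)(t)=\int_{t-1}^t\Gamma(t,s)f(s)\,ds,\qquad (\mathcal Tf)(t)=\Gamma(t,t-1)f(t-1)+\mathcal G(\beta Kf)(t).
$$
By Duhamel's formula, (\ref{diff}) and (\ref{Mg}) imply that
$$
|w|\leq\mathcal T|w|,\qquad \mathcal Tg_j+\delta\,\mathcal G(U^2V_j)\leq g_j+C_2\,\mathcal G(UV_j^2).
$$
All the terms are non-negative. Multiplying by $\zeta^j$ and summing, we obtain
$$
\mathcal TH+\delta\,\mathcal G(U^2S)\leq H+\tfrac\delta2\,\mathcal G(U^2S).
$$
By (\ref{heat}) applied to each $V_j$, we have $\mathcal G(U^2S)\leq\mathcal GS\leq eS<\infty$. Since $S\geq U$, it follows from (\ref{jen}) that, for some $\delta'>0$,
\begin{equation}\label{TH}
\mathcal TH\leq H-\tfrac\delta2\,\mathcal G(U^3)\leq H-\delta'U^3.
\end{equation}

\medskip\noindent\underline{Conclusion}.
The number $\rho=\sup|w|/H$ is finite, because $|w|\leq CU\leq CH$. By (\ref{TH}),
\begin{equation}\label{fin}
|w|/H\leq\rho\,\mathcal TH/H\leq\rho\,(1-\delta'U^3/H).
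\end{equation}
Suppose that $\rho>0$, and take a sequence of points along which $|w|/H\to\rho$. On this sequence $H$ is bounded, since $w$ is bounded. Also, $U$ stays away from $0$, since $|w|/H\leq|w|/U\to0$ as $U\to0$. This contradicts (\ref{fin}). Hence $w\equiv0$. \qed
\end{proof}

\subsection{Proof of Theorem \ref{T1} and Corollary \ref{C1}}

By Lemma \ref{match} and Proposition \ref{uniq}, the map $\Phi$ is well defined, is onto, and satisfies (\ref{est}). It is injective by Lemma \ref{rig} (a). It commutes with time shifts and isometries because these preserve both equations and the relation $\approx$.

Let $U_n\to U$ in $\cU$. Every limit point of the precompact sequence $\Phi(U_n)$ satisfies (\ref{est}) with $U$, so it equals $\Phi(U)$. Similarly, if $\Phi(U_n)\to u$ in $\cI$, then every limit point of $U_n$ belongs to $\cU$ and equals $\Phi^{-1}(u)$. This proves the theorem.

A function depends only on $x\cdot\nu+ct$ exactly when it is invariant under all translations preserving this quantity. So $\Phi(U)$ has this form if and only if $U$ does. By (\ref{est}), the two profiles then vanish at $-\infty$ simultaneously. Corollary \ref{C1} now follows from the corresponding property of (\ref{KPP}). \qed

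\section{The initial value problem: shadowing and wave selection}

\subsection{Proof of Theorem \ref{T2}}

Estimate (\ref{cmp}) was proved in Lemma \ref{apr}. Together with (\ref{hom}), it gives $U^T\leq CU$ for $t\geq T$. By Lemma \ref{apr}, the function $w=u-U^T$ satisfies
$$
|w|\leq CU,\qquad |Lw|\leq u\,a(Ku)+(U^T)^2\leq C\big(U+\mu((t,\infty))\big)U.
$$
At $t=T$ it vanishes unless $U\geq1/C$, so that $|w|\leq Cy^{-1/4}U$ there. Now (\ref{shad}) follows from Lemma \ref{edge}. \qed

\subsection{Proof of Corollary \ref{C2}}

We use the following known results on the classical equation.

\begin{proposition}\label{class}
Let $W$ solve (\ref{KPP}) for $t>T$, with $0\leq W(T)\leq1$.

(i) \cite{Bra} If $N=1$, $\liminf_{x\to+\infty}W(T,x)>0$, and $W(T,x)=O(e^{\lambda_0x})$ at $-\infty$ with $\lambda_0>1$, then $W(t,x-2t+\frac32\ln t)$ converges uniformly to a translate of $\theta_2(x)$.

(ii) \cite{HRo,Uch} If $N=1$, $\liminf_{x\to+\infty}W(T,x)>0$, and $W(T,x)/\theta_c(x+cT)\to1$ at $-\infty$, then $W(t,x-ct)\to\theta_c(x)$ uniformly.

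(iii) \cite{RRR} If $N\geq2$ and $W(T)$ is continuous and lies between the indicators of two balls centred at $0$, then $W(t,x)-\theta_2(r(t)-|x|+s(x/|x|))\to0$ uniformly, for some Lipschitz function $s$ on the unit sphere.
\end{proposition}

\noindent\underline{Part (a)}. By (\ref{cmp}), $C^{-1}V\leq v\leq CV$. If $V$ is a wavefront, then $v\in\cI$ and $\Phi^{-1}(v)\asymp V$. By Lemma \ref{rig} (b), $\Phi^{-1}(v)$ is a translate of $V$, so $v$ is a semi-wavefront with the same speed and direction. Conversely, if $v$ is a semi-wavefront, then $V\in\cU$ is comparable to the wavefront $\Phi^{-1}(v)$, and the same lemma applies.

\medskip\noindent\underline{Part (b)}. By (\ref{cmp}) and (\ref{heat}), each $U^T$ satisfies the assumptions of Proposition \ref{class} (i). So its translates by $(t_n,-2t_n+\frac32\ln t_n)$, $t_n\to+\infty$, converge to $\theta_2(\xi+b_T)$, where $\xi=x+2t$ and $b_T$ does not depend on $\{t_n\}$. By (a), every limit point of the corresponding translates of $u$ has the form $\phi_2(\xi+b)$. We pass to the limit in (\ref{shad}), divide by $\theta_2(\xi)$, and let $\xi\to-\infty$. Since $\phi_2\approx\theta_2$, the result is
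$$
|e^b-e^{b_T}|\leq C\omega(T)e^{b_0},\qquad T\geq1.
$$
Thus $b=\lim_{T\to\infty}b_T$ is the same for all limit points. This proves locally uniform convergence. It is uniform on half-lines $x\leq X$ because $u\leq CU$.

\medskip\noindent\underline{Part (c)}. By (\ref{cmp}) and (\ref{hom}), $u\leq C\theta_c(x+ct)$. Let $x_n\to-\infty$ and $f_n(t,x)=u(t,x+x_n)/\theta_c(x_n)$. Then
$$
0\leq f_n\leq Ce^{\lambda(|x|+ct)},\qquad f_n(0,x)\to e^{\lambda x},\qquad Lf_n=-a_nf_n.
$$
Here the coefficients $a_n=a(Ku)(t,x+x_n)$ are bounded, and they tend to $0$ pointwise by Lemma \ref{apr}. Duhamel's formula and dominated convergence give $f_n(T,0)\to e^{(1+\lambda^2)T}=e^{\lambda cT}$. Hence $u(T,x)/\theta_c(x+cT)\to1$ as $x\to-\infty$, for each $T$. By Proposition \ref{class} (ii), the argument of part (b) applies in the frame $\xi=x+ct$, with $b_T=0$ for all $T$. It gives $|e^{\lambda b}-1|\leq C\omega(T)$, so $b=0$.

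\medskip\noindent\underline{Part (d)}. We must first replace $U^T$ by a solution to which Proposition \ref{class} (iii) applies. Fix a continuous $\chi$ between the indicators of the balls $B_1$ and $B_2$. Since $U\to1$ locally uniformly, there is $T_0\geq1$ such that $U(T)\geq1/2$ on $B_2$ for $T\geq T_0$. For such $T$ and for $R\geq2$, let $\hat U$ and $W$ solve (\ref{KPP}) with
$$
\hat U(T)=\max\{U^T(T),\chi\},\qquad W(T)=\hat U(T)\,\chi(\cdot/R).
$$
We have $W\leq\hat U\leq CU$, and $u(T)-\hat U(T)$ vanishes unless $U(T)\geq1/C$. So the proof of Theorem \ref{T2} gives (\ref{shad}) with $\hat U$ in place of $U^T$.

Set $D=\hat U-W$ and $\tilde U(t)=U(t+T)$. Since $U(0)$ has compact support, (\ref{hom}) gives $U\leq C_T\tilde U$. Therefore
$$
0\leq D\leq C_T\tilde U,\qquad -C_T\tilde U^2\leq LD\leq0,
$$
with constants $C_T$ independent of $R$. By (\ref{heat}), $U(T)/U(2T)\leq e^TP_TU(0)/P_{2T}U(0)$, which tends to $0$ as $|x|\to\infty$. Since $D(T)=0$ on $B_R$, it follows that $D(T)\leq\eta_R\tilde U(T)$, where $\eta_R\to0$ as $R\to\infty$. As $LD\leq0$, (\ref{heat}) then gives $D(T')\leq\eta_Re^{T'}\tilde U(T')$ for all $T'\geq T$. We apply Lemma \ref{edge} to $D$ and $\tilde U$ at time $T'$. Choosing first $T'$ and then $R$ large, we obtain
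\begin{equation}\label{trunc}
D\leq\left[e^{-2T}\omega(T)+C_T(6-\ln\tilde U)^{-1/4}\right]\tilde U,\qquad t\geq T'.
\end{equation}
Let $W^T$ denote the solution $W$ for this $R$. Let $s_T$ be the function given for $W^T$ by Proposition \ref{class} (iii).

Now take $t_n\to+\infty$ and unit vectors $\nu_n\to\nu$, and put $\xi=2t-x\cdot\nu$. The translates of $W^T$ by $(t_n,r(t_n)\nu_n)$ converge to $\theta_2(\xi+s_T(\nu))$. Along a subsequence, those of $U$ and $u$ converge to some $V$ and $v$. By (\ref{hom}),
\begin{equation}\label{trap}
C^{-1}W^{T_0}(t)\leq U(t)\leq CW^{T_0}(t+T_0+1),\qquad t\geq T_0.
\end{equation}
Lemma \ref{rig} (b) and part (a) now give $V=\theta_2(\xi+b_0)$ and $v=\phi_2(\xi+b)$. By (\ref{trap}) and (\ref{cmp}), $b_0$ and $b$ are bounded independently of the sequence. We estimate $|u-W^T|\leq|u-\hat U|+D$ by (\ref{shad}) and (\ref{trunc}), pass to the limit, divide by $\theta_2(\xi)$, and let $\xi\to-\infty$. This yields
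$$
|e^b-e^{s_T(\nu)}|\leq C\omega(T)e^{b_0}+e^{-2T}\omega(T)e^{b_0+2T}\leq C\omega(T).
$$
So $s_T$ converges uniformly on the sphere, as $T\to\infty$, to a continuous function $b(\cdot)$, and $b=b(\nu)$ for every limit point. This proves the assertion where $|x|-r(t)$ is bounded. Where $|x|-r(t)\to+\infty$, both terms tend to $0$ by (\ref{cmp}) and (\ref{trap}). \qed

\section{Persistent solutions: proof of Theorem \ref{T3}}

Let $u$ be a persistent solution, and put $m=\inf u>0$, $M=\sup u$. Limits of translates of $u$ are entire solutions with values in $[m,M]$.

\medskip\noindent\underline{The weak generic kernel}. The pair $u$, $v=Ku$ solves (\ref{sys}). Consider the bounded Volterra type function
$$
E=u-1-\ln u-\tau\int_1^vG(s)\,ds\geq0.
$$
It satisfies
$$
(\partial_t-\Delta)E=(v-1)G(v)-\frac{|\nabla u|^2}{u^2}+\tau G'(v)|\nabla v|^2\leq(v-1)G(v)\leq0.
$$
Take a limit of translates for which $E$ attains the value $\sup E$ at the origin. By the strong maximum principle, $E$ is constant for $t\leq0$ on this limit solution. Hence $v\equiv1$ for $t\leq0$, and then $u\equiv1$ there by (\ref{sys}). So $\sup E=0$, which means that the original solution is $u\equiv1$.

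\medskip\noindent\underline{The discrete delay and the strong generic kernel}. Put $\hat\mu(z)=\int e^{-zs}\mu(ds)\in(0,+\infty]$. Since $G(M)\leq G(Ku)\leq G(m)$, comparison with the heat equation gives
$$
\hat\mu(G(m))\,u\leq Ku\leq\hat\mu(G(M))\,u.
$$
Some limit of translates attains the value $M$, and $Ku\leq1$ at its maximum point. Another one attains $m$, and $Ku\geq1$ at its minimum point. Hence $m\leq1\leq M$ and $M\hat\mu(G(m))\leq1\leq m\hat\mu(G(M))$. Set $\ell(s)=\ln s$ for the discrete delay and $\ell(s)=2(\sqrt s-1)$ for the strong kernel. Then
$$
\ell(M)\leq\tau G(m),\qquad \ell(m)\geq\tau G(M).
$$
(If $\hat\mu(G(M))=+\infty$, the second inequality holds because $\ell>-2\geq\tau G(M)$.) Thus either $m=M=1$ or $m<1<M$. In the second case, using $1/G(s)=(1+\gamma)/(1-s)-\gamma$ and $\tau\leq1+\gamma$, we get
$$
\frac1{\ell(M)}-\frac1{\ell(m)}\geq\frac1\tau\Big(\frac1{G(m)}-\frac1{G(M)}\Big)\geq\frac1{M-1}-\frac1{m-1}.
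$$
This says that $\Lambda(M)\leq\Lambda(m)$, where $\Lambda(s)=1/(s-1)-1/\ell(s)$. However, $\Lambda$ extends continuously to $s=1$ and is strictly increasing. Indeed, $\Lambda(s)=-1/(2\sqrt s+2)$ for the strong kernel, while for the discrete delay the derivative of $\Lambda(e^z)$ is $z^{-2}-(2\sinh(z/2))^{-2}>0$. Hence $u\equiv1$.

\medskip\noindent\underline{The consequences}. By (\ref{est}), the limits of translates of $\phi_c$ towards $+\infty$ are persistent, so $\phi_c(+\infty)=1$. In Corollary \ref{C2} (b)--(d), take points whose distance behind the front tends to infinity. By Proposition \ref{class} and (\ref{cmp}), together with (\ref{trap}) in case (d), the corresponding limits of $u$ are persistent, and so they equal $1$. Thus the convergence is uniform in the whole space. Finally, by (\ref{est}), $U_n\to0$ implies $\Phi(U_n)\to0$, and $U_n\to1$ implies that all limit points of $\Phi(U_n)$ are persistent. So the extended map $\Phi$ is a continuous bijection between compact metrizable spaces, hence a homeomorphism. \qed

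\end{document}
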